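\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{mdframed}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mdp}{\mathcal{M}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lt}[1]{\mathsf{#1}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}

\begin{document}
\title{Tight Bounds on Runtime Monitors for Markov~Decision~Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how the cost of monitoring a partially observable Markov decision process (MDP) grows with the length $T$ of the observed trace. The monitoring problem is known to be P-complete when the MDP is part of the input.
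First, we show that it is P-complete for one fixed MDP in which no trace leaves more than three states possible. For this MDP, even telling a risk near $0$ from a risk near $1$ takes $\Omega(T)$ bits of memory, and under the Strong Exponential Time Hypothesis exact monitors take $T^{1-o(1)}$ time per observation on average.
Second, we match these bounds: for every fixed MDP, the problem can be decided exactly in time $T(\log T)^{O(1)}$.
Third, we show that the number three is optimal. With at most two possible states, the problem is in NC, polylogarithmic time per observation suffices, and so does logarithmic memory for approximating the risk.
\end{abstract}

\section{Introduction}

A runtime monitor watches a system through imperfect sensors and raises an alarm when the system is likely to be in danger. Junges, Torfah and Seshia~\cite{JTS} formalized this task for systems that are both probabilistic and nondeterministic. The system is an MDP with hidden states, and each state carries a risk. The \emph{monitoring problem} asks whether, under some scheduler, the expected risk conditioned on the observed trace exceeds a threshold.

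Their main theorem states that this problem is P-complete~\cite[Thm.~5]{JTS}. Their algorithm \emph{unrolls} the MDP along the whole trace and solves a linear program. \v{C}e\v{s}ka et al.~\cite{CJMMQ} recently replaced the linear program by one backward pass with linearly many arithmetic operations. The numbers in this pass can have linearly many bits, so evaluating it exactly takes time quadratic in the length of the trace. The alternative to unrolling is \emph{forward filtering}, which maintains the set of possible beliefs. This set can have exponentially many vertices, and it was left open in~\cite{JTS} whether a concise symbolic encoding of it can be updated efficiently.

The hardness results just mentioned rely on a growing MDP. In a deployed monitor, however, the model is fixed and the trace grows. One would like to know whether such a monitor really has to store the past and to revisit it after every observation.

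\subsubsection*{Contribution and outline.}
We show that the answer depends on the \emph{dimension} of the MDP, the largest number of states that are compatible with one trace. The following table summarizes our main result, Theorem~\ref{thm:main}. SETH is the Strong Exponential Time Hypothesis, and $\tO(f)$ stands for $f(\log f)^{O(1)}$.

\begin{center}\small
\begin{tabular}{l|c|c|c}
 & every MDP of & one MDP of & every\\
 & \ dimension $\le2$\ & dimension $3$ & \ fixed MDP\\\hline
deciding one trace & NC & P-complete & time $\tO(T)$\\
time per observation (exact)\ & $(\log T)^{O(1)}$ & \ $T^{1-o(1)}$ (SETH)\ & $\tO(T)$\\
memory (approximate) & $O(\log T)$ & $\Omega(T)$ & $O(T)$
\end{tabular}
\end{center}

\noindent
The first row strengthens both halves of the P-completeness theorem of~\cite{JTS}. The other two rows answer the question on symbolic encodings in the negative: no encoding of the beliefs has size $o(T)$ in general, and under SETH no exact encoding can be updated and evaluated in time $O(T^{1-\delta})$ with $\delta>0$.

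Sec.~\ref{sec:problem} states the problem and the result. Sec.~\ref{sec:memory} proves the memory bound. Sec.~\ref{sec:compute} proves P-hardness and the time bound, and also a time bound for approximate monitors. Sec.~\ref{sec:fast} gives the quasi-linear algorithm, and Sec.~\ref{sec:two} treats dimension two. Related work is discussed in Sec.~\ref{sec:related}.

\subsubsection*{Motivating example.}
Suppose a system is either in a dangerous state or in one of two harmless states. Let $u$ and $w$ be the odds of the two harmless states against the dangerous one, so that the probability of danger is $1/(1+u+w)$. Most observations merely double or halve $u$ or $w$. At one kind of observation, the nondeterminism may leave the odds unchanged or replace them by $((u+1)/2,\,w/2)$. After a long trace, the most dangerous pairs $(u,w)$ form a staircase whose steps record the order of the observations. Later observations can move any chosen step to the point where the risk is read off. A monitor must therefore remember the entire staircase.

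\section{Monitoring a Fixed System}\label{sec:problem}

We recall the model of~\cite{JTS}, state our result, and prove two lemmas that translate between MDPs and maps on vectors.

\subsubsection*{Markov decision processes.}
An MDP is a tuple $\mdp=\langle S,\iota,\mathsf{Act},P,\mathsf{Z},\obs\rangle$ with finite sets $S$, $\mathsf{Act}$ and $\mathsf{Z}$ of states, actions and observations. Here $\iota$ is an initial distribution, $P(s,\alpha)$ is a distribution over states for each action $\alpha$ available in $s$, and $\obs(s)$ is a distribution over observations. Every state has an available action, and all probabilities are rational. A \emph{scheduler} $\sigma$ maps each finite path to a distribution over available actions. For a \emph{trace} $\tau=z_0\dots z_T$, let $\mu_{\sigma,\tau}(s)$ be the probability under $\sigma$ of observing $\tau$ and being in $s$ after $T$ steps.

\begin{definition}[Dimension]
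Let $S_\tau$ be the set of states $s$ with $\mu_{\sigma,\tau}(s)>0$ for some $\sigma$. The \emph{dimension} of $\mdp$ is $\max_\tau|S_\tau|$.
\end{definition}
In~\cite{JTS}, $|S_\tau|$ is called the dimension of the beliefs after $\tau$, and the experiments there identify it as the main obstacle to filtering.

\subsubsection*{Formal problem statement.}
An \emph{instance} $\inst=\langle\mdp,r,\lambda\rangle$ consists of an MDP, a state risk $r\in\QQ_{\ge0}^S$ and a threshold $\lambda\in\QQ_{\ge0}$. We use the convention $0/0=0$.

\begin{mdframed}
\textbf{The Monitoring Problem for $\inst$.} Given a trace $\tau$, decide whether
\[ R(\tau):=\sup_\sigma\frac{\langle\mu_{\sigma,\tau},r\rangle}{\langle\mu_{\sigma,\tau},\one\rangle}\;>\;\lambda. \]
\end{mdframed}

A \emph{monitor} reads a trace one observation at a time and decides after each whether to raise an alarm. It is \emph{exact} if it does so precisely when $R>\lambda$ for the trace read so far. For $0<\eps<1/2$, it is \emph{$\eps$-separating} if it raises an alarm whenever $R\ge1-\eps$ and never when $R\le\eps$. Its \emph{delay} is the time spent on one observation, and its \emph{cumulative time} is the sum of the delays. Time is measured on a RAM with logarithmic word size. Constants may depend on $\inst$.

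\begin{theorem}\label{thm:main}
\begin{enumerate}
\item There is an instance $\inst^*$ of dimension three, with risks in $\{0,1\}$ and $\lambda=1/2$, such that:
\begin{enumerate}
\item Its monitoring problem is P-complete under logspace reductions.
\item Under SETH, no exact monitor has cumulative time $O(T^{2-\delta})$ for any $\delta>0$.
\item For every $\eps$ and all large $T$, every $\eps$-separating monitor needs $\Omega(T/\log(1/\eps))$ bits of memory within $T$ steps. This holds even for randomized monitors that err with probability at most $1/3$ per verdict.
\end{enumerate}
\item For every instance, the monitoring problem is decidable in time $\tO(T)$. There is an exact monitor with delay $\tO(T)$, and one with memory $O(T)$.
\item For every instance of dimension at most two:
\begin{enumerate}
\item The monitoring problem is in NC.
\item There is an exact monitor with worst-case delay $(\log T)^{O(1)}$.
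\item For $0<\eps<1/2$, the risk can be tracked within a factor $1\pm\eps$ using $O(\log(T/\eps))$ bits of memory.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsubsection*{The backward recursion.}
For $z\in\mathsf{Z}$, let $\Mat_z$ be the set of matrices $M(s,s')=P(s,\alpha_s)(s')\,\obs(s')(z)$, where $\alpha_s$ is any available action in $s$. Let $F_z(v)$ be the coordinatewise maximum of $Mv$ over $M\in\Mat_z$. Since rows are chosen independently, a single matrix attains this maximum. Put $\iota_z(s)=\iota(s)\,\obs(s)(z)$ and
\[ B_\tau=\{\iota_{z_0}M_1\cdots M_T \mid M_t\in\Mat_{z_t}\}. \]
The next lemma is known, see~\cite{CHAZ,CJMMQ,JTS}.

\begin{lemma}\label{lem:back}
We have $R(\tau)=\max_{\mu\in B_\tau}\langle\mu,r\rangle/\langle\mu,\one\rangle$. For every $\lambda\ge0$,
\[ R(\tau)>\lambda\iff\big\langle\iota_{z_0},\,F_{z_1}(\cdots F_{z_T}(r-\lambda\one)\cdots)\big\rangle>0. \]
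\end{lemma}
\begin{proof}
Finite-horizon backward induction gives, for every $v\in\RR^S$,
\[ \sup_\sigma\langle\mu_{\sigma,\tau},v\rangle=\max_{\mu\in B_\tau}\langle\mu,v\rangle=\big\langle\iota_{z_0},F_{z_1}(\cdots F_{z_T}(v)\cdots)\big\rangle. \]
For $\mu\ge0$ and $\lambda\ge0$, we have $\langle\mu,r\rangle/\langle\mu,\one\rangle>\lambda$ iff $\langle\mu,r-\lambda\one\rangle>0$. Taking $v=r-\lambda\one$ for all $\lambda\ge0$ gives both claims.\qed
\end{proof}

\subsubsection*{An MDP defined by letters.}
A \emph{letter} is a map $\gamma\colon\RR^d\to\RR^d$ of the form $\gamma(v)_i=\max_{a\in A_{\gamma,i}}\langle a,v\rangle$, with finite nonempty sets $A_{\gamma,i}\subseteq\QQ_{\ge0}^d$.

\begin{lemma}\label{lem:letters}
Let $\Gamma$ be a finite set of letters, $r\in\QQ^d_{\ge0}$, and $i_0$ a coordinate. There is an MDP of dimension at most $d$, with a state risk, such that for all traces $\tau=\#\gamma_1\dots\gamma_T$ with $\gamma_t\in\Gamma$ and all $\lambda\ge0$,
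\[ R(\tau)>\lambda\iff\gamma_1(\cdots\gamma_T(r-\lambda\one)\cdots)_{i_0}>0. \]
Moreover, $R(\tau)$ is the maximum of $\langle\mu,r\rangle/\langle\mu,\one\rangle$ over all $\mu=e_{i_0}M_1\cdots M_T$, where row $i$ of $M_t$ lies in $A_{\gamma_t,i}$.
\end{lemma}
\begin{proof}
The states are the pairs $(\gamma,i)$ with $\gamma\in\Gamma\cup\{\#\}$ and $1\le i\le d$, and an absorbing sink of risk $0$. State $(\gamma,i)$ emits $\gamma$ and has risk $r_i$. The sink emits an observation of its own. The initial state is $(\#,i_0)$. In a state with second component $i$, the actions are the tuples $(a_\gamma)_\gamma\in\prod_{\gamma\in\Gamma}A_{\gamma,i}$. Such an action leads to $(\gamma,j)$ with probability $\kappa\,a_\gamma(j)$, and to the sink with the remaining probability, where $\kappa>0$ is a sufficiently small rational. When $\gamma$ is observed, only the component $a_\gamma$ matters. Thus $F_\gamma$ acts as $\kappa\gamma$ on vectors that depend only on the second component, and Lemma~\ref{lem:back} gives the claims.\qed
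\end{proof}

The instance $\inst^*$ is obtained from Lemma~\ref{lem:letters} with
\[ d=3,\qquad r=(0,1,0),\qquad i_0=2,\qquad\lambda=1/2, \]
using the finitely many letters introduced in Secs.~\ref{sec:memory} and~\ref{sec:register}.

\section{Limits of Forward Filtering}\label{sec:memory}

We now make the motivating example precise. For a row vector $\mu$ with $\mu_2>0$, put $u=\mu_1/\mu_2$ and $w=\mu_3/\mu_2$. Its risk is $1/(1+u+w)$, and initially $(u,w)=(0,0)$. We use five letters, listed with their effect on $(u,w)$ when $\mu$ is multiplied by one of their matrices.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
letter & image of $v$ & new value of $(u,w)$\\\hline
$\lt{init}$ & $(v_1,\,v_2+v_3,\,v_3)$ & $(u,\,w+1)$\\
$\lt{up}$ & $(2v_1,\,v_2,\,v_3)$ & $(2u,\,w)$\\
$\lt{down}$ & $(v_1/2,\,v_2,\,v_3)$ & $(u/2,\,w)$\\
$\lt{grow}$ & $(v_1,\,v_2,\,2v_3)$ & $(u,\,2w)$\\
$\lt{branch}$ & $(v_1,\,\max(v_2,v_1+2v_2),\,v_3)$ & $(u,w)$ or $((u+1)/2,\,w/2)$
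\end{tabular}
\end{center}
We call the second option of $\lt{branch}$ a \emph{step}.

\begin{proof}[Theorem~\ref{thm:main}, part 1(c)]
Let $g=\lceil\log_2(1/\eps)\rceil+1$ and $L=2g+1$. For bits $b_1,\dots,b_n$ and an index $i$, consider the trace $\#\,\lt{init}\,W_1\dots W_n\,Q_i$, where
\[ W_j=\begin{cases}\lt{branch}^L\,\lt{down}^L&\text{if }b_j=1,\\ \lt{down}^L\,\lt{branch}^L&\text{if }b_j=0,\end{cases}
\qquad Q_i=\lt{up}^{L(n-i+1)-g}\,\lt{grow}^{Li-g}. \]
While reading $W_1\dots W_n$, let $U=2^Hu$, where $H$ counts the letters $\lt{down}$ so far. Then $U$ starts at $0$ and changes only in steps. A step in $W_j$ replaces $U$ by $(U+2^{H_j})/2$, where $H_j=L(j-b_j)$. Note that $H_1\le\dots\le H_n$. If $k$ steps are taken in total, the values after $Q_i$ are
\[ u=2^{-L(i-1)-g}\,U,\qquad w=2^{Li-g-k}. \]

Suppose $b_i=1$. Take all steps in $W_1,\dots,W_i$ and no others. Then $k=Li$ and $U\le2^{H_i}=2^{L(i-1)}$. Hence $u,w\le2^{-g}$ and $R\ge1-\eps$.

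Suppose $b_i=0$. If no step is taken in $W_i,\dots,W_n$, then $k\le L(i-1)$ and $w\ge2^g$. Otherwise the last step gives $U\ge2^{H_i-1}=2^{Li-1}$, so $u\ge2^g$. Hence $R\le\eps$.

The memory content of the monitor after $W_n$ is thus a message from which any requested bit $b_i$ can be recovered with probability $2/3$. By the one-way communication bound for the index function~\cite{KNR}, it has $\Omega(n)$ bits. The trace has length $O(n\log(1/\eps))$.\qed
\end{proof}

\section{Computing in Dimension Three}\label{sec:compute}

In this section, we make the backward recursion of $\inst^*$ carry out a computation. The difficulty is that letters are monotone and convex. We overcome it by placing the data on a conic, where taking a maximum selects the correct branch of a case distinction.

\subsection{A register on a conic}\label{sec:register}

Let $\varphi(p,q)=(-p^2,\,pq,\,-q^2)$, so that $r-\lambda\one=\frac12\varphi(1,1)$. Letters are positively homogeneous, so positive factors can be ignored. A \emph{program} is a sequence of letters, applied in order to $\varphi(1,1)$. Its \emph{trace} is $\#$ followed by the program in reverse. By Lemma~\ref{lem:letters}, if a program ends in $\varphi(p,q)$, then its trace has risk above $1/2$ iff $pq>0$.

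Expanding the products shows that
\begin{equation}\label{eq:lift}
\varphi(ap-bq,\;dq-cp)=\begin{pmatrix}a^2&2ab&b^2\\ac&ad+bc&bd\\c^2&2cd&d^2\end{pmatrix}\varphi(p,q).
\end{equation}
This matrix is nonnegative when $a,b,c,d\ge0$. We thus have letters $\lt{sub}$, $\lt{dbl}$ and $\lt{half}$ that perform $p\gets p-q$, $p\gets2p$ and $p\gets p/2$. The letter $\lt{swap}$, which exchanges $v_1$ and $v_3$, exchanges $p$ and $q$.

Let $a=\sum_{k=0}^ma_k2^{-k}$ with bits $a_k$. The program
\[ \lt{sub}^{a_0}\,\lt{dbl}\;\lt{sub}^{a_1}\,\lt{dbl}\cdots\lt{sub}^{a_m}\,\lt{dbl}\;\lt{half}^{m+1} \]
performs $p\gets p-aq$ with $O(m)$ letters. Using $\lt{swap}$, we also get $q\gets q-ap$.

We say that a vector \emph{holds} $x\in\RR$ if it is a positive multiple of
\[ \psi(x):=\varphi(8+x,\,8-x). \]
The initial vector holds $0$. Let $\lt{test}$ be the program $\lt{sub}\,\lt{sub}$. It turns $\psi(x)$ into $\varphi(3x-8,\,8-x)$, so a final $\lt{test}$ causes an alarm iff $8/3<x<8$.

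Our first operation removes a leading digit and adds a carry to the next digit. Let $E=\{0,\dots,5\}$.

\begin{lemma}\label{lem:pop}
For every $f\colon E\to E$ there is a letter $\lt{pop}_f$ with the following property. Let $h_e(x)=64(x-e)+f(e)$. If $v$ holds $x$ and $|h_e(x)|\le8$ for some $e\in E$, then $\lt{pop}_f(v)$ holds $h_e(x)$.
\end{lemma}
\begin{proof}
Write $h_e(x)=64x-c$, where $|c|\le320$. With $p=8+x$ and $q=8-x$,
\begin{align*}
8+h_e(x)&=\big(32+\tfrac{8-c}{16}\big)p-\big(32-\tfrac{8-c}{16}\big)q,\\
8-h_e(x)&=\big(32+\tfrac{8+c}{16}\big)q-\big(32-\tfrac{8+c}{16}\big)p.
\end{align*}
All four brackets are positive. By~\eqref{eq:lift}, $\psi(h_e(x))=M_e\psi(x)$ for a nonnegative rational matrix $M_e$. Let $\lt{pop}_f(v)$ be the coordinatewise maximum of $M_ev$ over $e\in E$.

If $|h_e(x)|\le8$, then $\psi(h_e(x))\ge(-256,0,-256)$. For $e'\ne e$ we have $|h_{e'}(x)-h_e(x)|\ge59$, so $|h_{e'}(x)|\ge24$ and $\psi(h_{e'}(x))\le(-256,-512,-256)$. The digit $e$ therefore attains the maximum in all three coordinates.\qed
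\end{proof}

Our second operation multiplies by a number that is written in the trace.

\begin{lemma}\label{lem:zoom}
For rational $\theta\in[3/2,3]$ and $m\ge1$, there is a program of $O(m)$ letters that turns every vector holding $x\in[-8,8]$ into one holding a number within $2^{-m}$ of $\theta x$. Given $\theta$ in binary and $m$ in unary, this program can be computed in logarithmic space, and also in quasi-linear time.
\end{lemma}
\begin{proof}
Let $\rho=\sqrt\theta$, $a=(\rho-1)/(\rho+1)$ and $b=(\rho-1/\rho)/2$. Then $a,b\in(0,1)$, $a(2+ab)=b$ and $1+ab\pm b=\rho^{\pm1}$. The assignments
\[ p\gets p-aq,\qquad q\gets q-bp,\qquad p\gets p-aq \]
therefore map $(p,q)$ to $((1+ab)p-bq,\;(1+ab)q-bp)$. In particular, they map $(8+x,8-x)$ to $\rho^{-1}(8+\theta x,\,8-\theta x)$.

Replace $a$ and $b$ by binary approximations with error $O(2^{-m'})$. The resulting pair $(p,q)$ changes by $O(2^{-m'})$, and $p+q$ stays positive and bounded away from $0$. The vector $\varphi(p,q)$ then holds $8(p-q)/(p+q)=\theta x+O(2^{-m'})$. So $m'=m+O(1)$ suffices.

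The binomial series for $1/\rho=(1-(1-1/\theta))^{1/2}$ converges geometrically. Iterated addition, iterated multiplication and division are in logarithmic space~\cite{HAB}, which gives the space bound. Square roots and quotients can also be approximated in quasi-linear time by Newton's method~\cite{BZ}.\qed
\end{proof}

An \emph{ideal computation} is a sequence of $K$ operations on a number, in which all values lie in $[0,6]$. Each operation is either a \emph{zoom} $x\mapsto\theta x$ with rational $\theta\in[3/2,3]$, or a \emph{pop} $x\mapsto64(x-e)+f(e)$ with $e\in E$. Its \emph{implementation} consists of the programs of Lemma~\ref{lem:zoom} with $m=6K+2$ for the zooms and the letters $\lt{pop}_f$ for the pops, followed by $\lt{test}$. The implementation does not depend on the digits $e$.

\begin{lemma}\label{lem:robust}
Run the implementation on a vector that holds the initial value of the ideal computation. It causes an alarm if the ideal result lies in $[4,6]$, and no alarm if the ideal result lies in $[0,2]$.
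\end{lemma}
\begin{proof}
By induction, after $k$ operations the vector holds a number within $2^{-m}\sum_{j<k}64^j\le1/4$ of the ideal value. Indeed, this bound keeps all values in $[-8,8]$, so Lemma~\ref{lem:zoom} applies, and Lemma~\ref{lem:pop} applies with the ideal digit. Each operation multiplies the error by at most $64$ and adds at most $2^{-m}$. Finally, $2+\frac14<\frac83<4-\frac14$ and $6+\frac14<8$.\qed
\end{proof}

\subsection{P-hardness for a fixed MDP}

We store in the digits of $x$ how many true inputs each gate of a circuit has received. One pop evaluates a gate. A second pop, placed between two zooms, passes the result to the successors of the gate.

\begin{proof}[Theorem~\ref{thm:main}, part 1(a)]
Membership in P follows from Lemma~\ref{lem:back}. For hardness, we reduce from the evaluation of topologically ordered NOR circuits, which is P-complete~\cite{GHR}. Let the gates be $1,\dots,n$, with output gate $n$. Each gate has at most two predecessors, and its value $b_i$ is $1$ iff none of them has value $1$. Constants are expressed through gates without predecessors.

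Let $C=2^{14}$, and let $e_{i,j}\le2$ be the number of true predecessors of gate $j$ among the gates $1,\dots,i-1$. Put
\[ x_i=\sum_{j\ge i}e_{i,j}\,C^{i-j}<3,\qquad s_i=\sum_{j\text{ successor of }i}C^{i+1-j}<2,\qquad w_i=1-\frac{s_i}{256}. \]
Then $x_1=0$. For $i<n$, write $x_i=e_{i,i}+x'/C$. Then $x_{i+1}=x'+b_is_i$. We pass from $x_i$ to $x_{i+1}$ in four operations.
\begin{enumerate}
\item Pop the digit $e_{i,i}$, with $f(0)=1$ and $f(e)=0$ otherwise. This gives $b_i+x'/256$.
\item Zoom by $2/w_i$. This gives $(2b_i+x'/128)/w_i$.
\item Pop the digit $2b_i$, with $f=0$. This gives
\[ \frac{256\,b_i(1-w_i)+x'}{2w_i}=\frac{x_{i+1}}{2w_i}. \]
\item Zoom by $2w_i$. This gives $x_{i+1}$.
\end{enumerate}
At the end, $x_n=e_{n,n}$. One more pop, with $f(0)=4$ and $f(e)=0$ otherwise, gives $4b_n$. Since $127/128<w_i\le1$, all zoom factors lie in $[3/2,3]$ and all values lie in $[0,6]$. By Lemma~\ref{lem:robust}, the trace of the implementation has risk above $1/2$ iff $b_n=1$. This trace depends only on the numbers $w_i$ and is computable in logarithmic space.\qed
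\end{proof}

\subsection{Time lower bound for exact monitors}

The \emph{orthogonal vectors} problem (OV) asks whether two sets $X,Y\subseteq\{0,1\}^D$ of size $N$ contain vectors $\vx\in X$ and $\vy\in Y$ with $\langle\vx,\vy\rangle=0$. Under SETH, for every $\delta>0$ there is a $c$ such that OV with $D=\lceil c\log_2N\rceil$ cannot be solved in time $O(N^{2-\delta})$~\cite{Wil}.

We write $X$ into a prefix of the trace and then append the vectors of $Y$ as queries. A single zoom turns a query into a periodic digit sequence, so that it can be compared with all of $X$.

\begin{proof}[Theorem~\ref{thm:main}, part 1(b)]
For $\vy=(y_0,\dots,y_{D-1})$, let
\[ x(\vy)=\tfrac12\sum_{l<D}y_l\,64^{-l},\qquad\xi_k=\sum_{l\ge0}y_{(k+l)\bmod D}\,64^{-l}\in[0,\tfrac{64}{63}]. \]
A zoom by $2/(1-64^{-D})$ turns $x(\vy)$ into $\xi_0$.

\emph{The data.} A control variable $\omega\in\{0,1,2\}$, initially $0$, compares $\vy$ with the vectors of $X$ in turn, one coordinate per step. It changes from $0$ to $1$ at a coordinate where both vectors have a $1$. After the last coordinate of a vector, as part of the same step, $0$ changes to $2$ and $1$ changes to $0$. The value $2$ never changes. After $ND$ steps, $\omega=2$ if $\vy$ is orthogonal to some vector of $X$, and $\omega=0$ otherwise.

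After $k$ steps, we keep the number $2\omega+\xi_k$. Since $\xi_k=y_{k\bmod D}+\xi_{k+1}/64$, the next step is a pop of the digit $2\omega+y_{k\bmod D}\in E$. Its carry $f$ is twice the new value of $\omega$, which is a function of the digit that depends only on $X$ and $k$. We obtain an ideal computation with one zoom and $ND$ pops. Let $\Pi_X$ be the program that performs $q\gets q-p$ and then the implementation of this computation. It has $O(ND)$ letters. Put $t(\vy)=(8+x(\vy))/16$. The first assignment turns $\varphi(t(\vy),1)$ into a vector holding $x(\vy)$. By Lemma~\ref{lem:robust}, running $\Pi_X$ on $\varphi(t(\vy),1)$ causes an alarm iff $\vy$ is orthogonal to some vector of $X$.

\emph{The queries.} Sort $Y=\{\vy_1,\dots,\vy_N\}$ so that the numbers $t_k=t(\vy_k)$ decrease, and put $t_0=1>t_1$. Let $\Delta_k$ be the program for $p\gets p-(t_{k-1}-t_k)q$. It has $O(D)$ letters. The program $\Delta_k\cdots\Delta_1$ turns $\varphi(1,1)$ into $\varphi(t_k,1)$. Moreover, the trace of $\Delta_k\cdots\Delta_1\Pi_X$ is a prefix of the trace $\tau$ of $\Delta_N\cdots\Delta_1\Pi_X$. Hence $N$ of the verdicts of an exact monitor on $\tau$ solve OV.

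The trace $\tau$ has length $O(ND)$ and is computable in time $\tO(ND)$. A monitor with cumulative time $O(T^{2-\delta})$, where we may assume $\delta<1$, would thus solve OV in time $O(N^{2-\delta/2})$ for every $c$.\qed
\end{proof}

\begin{remark}
On deterministic multitape Turing machines, an argument in the style of Hennie~\cite{Hen} bounds the worst-case delay without any hypothesis. Let $D=2\lceil\log_2N\rceil+2$, and let $X$ be any set of $N$ vectors of weight $D/2$. There are at least $2^N$ such sets. The complement of a vector of weight $D/2$ is orthogonal to that vector and to no other of the same weight. So the verdicts on single queries, each of $O(D)$ observations, determine $X$. With delay at most $J$, these verdicts depend only on the control state and the $O(DJ)$ cells near the heads after the trace of $\Pi_X$. Hence $J=\Omega(N/D)=\Omega(T/\log^2T)$.
\end{remark}

\subsection{Time lower bound for approximate monitors}

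The last two reductions need exact verdicts. If we allow a larger dimension, which depends on the desired exponent, the time bound also holds for crude approximations.

\begin{theorem}\label{thm:approx}
Assume SETH. For all $\delta\in(0,1)$ and $\eps\in(0,1/2)$, there is an instance with risks in $\{0,1\}$ for which no $\eps$-separating monitor has cumulative time $O(T^{2-\delta})$.
\end{theorem}
\begin{proof}
We may assume that $\eps$ is rational. Choose $c$ such that OV with $D=\lceil c\log_2N\rceil$ is not solvable in time $O(N^{2-\delta/2})$. Let $k=\lceil4c/\delta\rceil$, $\beta=2k/\eps^2$ and $\eta=\eps/(2k)$. Split every vector into $k$ chunks, and read each chunk as an integer below $m=O(N^{c/k})$. Write $y^{(l)}$ for the $l$-th chunk of $\vy$. Let $J_l(\vx)$ be the set of chunks orthogonal to the $l$-th chunk of $\vx$. It contains $0$.

We apply Lemma~\ref{lem:letters} with $r=(1,0,\dots,0)$ and $i_0=1$. Write the backward vector as $(1-\lambda,-\lambda u)$, and call the entries of $u$ \emph{costs}. They start at $1$. Letters can copy and add costs, scale them by positive constants, and take their minimum. We use $2k$ costs $a_l,b_l$ and three auxiliary costs. With $O(Nm)$ letters, a program computes
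\[ u^*=\min_{\vx\in X}\;\sum_{l=1}^k\;\min_{j\in J_l(\vx)}\big(\beta^{-j}a_l+\beta^jb_l\big). \]
For each inner minimum, it runs through $j=0,\dots,m-1$, rescaling $a_l$ and $b_l$ one factor at a time, and then restores them. A last letter adds $\eta$ times the coordinate of $u^*$ to the first coordinate, which becomes $1-\lambda-\lambda\eta u^*$. This holds for all $\lambda\ge0$, so the risk is $1/(1+\eta u^*)$.

Feed the trace of this program to the monitor. For each $\vy\in Y$, append $O(m)$ letters that multiply each $a_l$ by $\beta^{y^{(l)}}$ and each $b_l$ by $\beta^{-y^{(l)}}$, read the verdict, and append the inverse letters. Earlier queries thus cancel. If $\vy$ is orthogonal to some $\vx\in X$, then $u^*=2k$ and the risk is at least $1-\eps$. Otherwise $u^*\ge\beta$ and the risk is at most $\eps$. The trace has length $T=O(N^{1+\delta/4})$, so $T^{2-\delta}=O(N^{2-\delta/2})$.\qed
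\end{proof}

\section{Unrolling with Short Numbers}\label{sec:fast}

The backward recursion uses its vector only to test signs. To predict the next $H$ steps, it turns out that $O(H)$ well-chosen bits are enough. We prove this in a form that also applies to filtering.

\begin{definition}[Linear machine]
A \emph{linear machine} has a finite control, a vector $v\in\ZZ^n$ with a fixed initial value, and finite sets $\mathcal A$ of integer matrices and $\mathcal B$ of integer row vectors. In each step, it reads a symbol, changes its control state, and replaces $v$ by $Av$ for some $A\in\mathcal A$. These choices and its output depend only on the symbol, the control state and the signs of $bv$ for $b\in\mathcal B$.
\end{definition}

\begin{theorem}\label{thm:machine}
Every linear machine can be simulated online so that step $t$ takes time $(\log t)^{O(1)}$.
\end{theorem}

Rounding does not suffice here, because a sign may depend on the last bit of $v$. We use the sign-preserving reduction of Frank and Tardos~\cite{FT} instead, and repeat their argument to bound its running time. We rely on a result of Eisenbrand and Rote~\cite{ER}: in fixed dimension, a shortest nonzero vector of an integer lattice with encoding length $s$ can be found with $\tO(s)$ bit operations.

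\begin{lemma}\label{lem:ft}
Fix $n$. Given $v\in\ZZ^n$ with $m$ bits and $\ell\ge1$, one can compute in time $\tO(m+\ell)$ a vector $u\in\ZZ^n$ with $O(\ell)$ bits such that $bu$ and $bv$ have the same sign for all integer row vectors $b$ with $\|b\|_1<2^\ell$.
\end{lemma}
\begin{proof}
Let $N=2^\ell$, $\delta=1/((n+1)N)$ and $w_1=v$. While $w_i\ne0$, put $\hat w=w_i/\|w_i\|_\infty$ and consider the lattice
\[ \{(q\hat w-p,\;q\delta^{n+1})\mid q\in\ZZ,\ p\in\ZZ^n\}. \]
Its determinant is $\delta^{n+1}$. By Minkowski's theorem, a shortest nonzero vector has length at most $\sqrt{n+1}\,\delta\le1/N$. It yields $1\le q_i\le\delta^{-n-1}$ and $p_i\in\ZZ^n$ with $\|q_i\hat w-p_i\|_\infty\le1/N$, and hence $\|p_i\|_\infty\le q_i$. Put
\[ w_{i+1}=\|w_i\|_\infty\,(q_i\hat w-p_i)\in\ZZ^n. \]
This vector is shorter than $w_i$, and it vanishes in every coordinate where $\hat w$ is $0$ or $\pm1$. So there are at most $n$ rounds, each taking time $\tO(m+\ell)$.

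For $\|b\|_1<N$, we have $q_i\,b\hat w=bp_i+bw_{i+1}/\|w_i\|_\infty$, and the last term has absolute value below $1$. Thus $bw_i$ has the sign of the integer $bp_i$ if that is nonzero, and the sign of $bw_{i+1}$ otherwise. So $bv$ has the sign of the first nonzero $bp_i$, and is zero if there is none. The same holds for $bu$, where $u=\sum_iK^{n-i}p_i$ and $K=2N\delta^{-n-1}$.\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:machine}]
Write $u\approx_Hv$ if $bAu$ and $bAv$ have the same sign for all $b\in\mathcal B$ and all products $A$ of at most $H$ matrices from $\mathcal A$. If $u\approx_Hv$ and $A$ is a product of $h\le H$ matrices, then $Au\approx_{H-h}Av$. For $H\ge1$, the rows $bA$ have norm $2^{O(H)}$. Hence Lemma~\ref{lem:ft} can compress any $v$ to a vector $u\approx_Hv$ with $O(H)$ bits.

Let $v_t$ be the true vector after $t$ steps. We record which matrix is used in each step. For $j\ge0$ and $k\ge1$, \emph{job} $(j,k)$ computes a vector
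\[ u_{j,k}\approx_{3\cdot2^j}v_{k2^j} \]
with $O(2^j)$ bits. If $k\le3$, it multiplies $v_0$ by the matrices of the first $k2^j$ steps. Otherwise, let $k'=\lfloor k/2\rfloor-1$. The job multiplies $u_{j+1,k'}$ by the matrices of steps $k'2^{j+1}+1,\dots,k2^j$. There are at most $3\cdot2^j$ of them, and $u_{j+1,k'}\approx_{6\cdot2^j}v_{k'2^{j+1}}$, so the product has the required signs. In both cases, the job then compresses the product. With the matrices multiplied along a balanced tree, the job takes time $\tO(2^j)$.

We spread the work of job $(j,k)$ evenly over the ends of steps $k2^j,\dots,(k+1)2^j-1$. Its input is ready in time, because $(k'+1)2^{j+1}\le k2^j$. At step $t$, at most $1+\log_2t$ jobs are active, and each receives $(\log t)^{O(1)}$ time. Job $(0,t)$ finishes at the end of step $t$ and provides the signs of $bv_t$ for all $b\in\mathcal B$.\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:main}, part 2]
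Clear all denominators by a common positive factor. The recursion of Lemma~\ref{lem:back} is then a linear machine that reads the trace in reverse. Its matrices are those in the sets $\Mat_z$. The set $\mathcal B$ consists of the vectors $\iota_z$ and all differences between rows of these matrices. By Theorem~\ref{thm:machine}, a verdict takes time $\tO(T)$. A monitor can store the trace and run this algorithm after each observation. If it evaluates the recursion directly instead, it needs only $O(T)$ bits.\qed
\end{proof}

\begin{remark}
If the instance is part of the input and has encoding length $s$, the same algorithm runs in time $s^{O(1)}T^{1+\eps}$ for every $\eps>0$. In Lemma~\ref{lem:ft}, use the algorithm of Novocin, Stehl\'e and Villard~\cite{NSV}, which approximates a shortest vector within a factor $2^{O(n)}$ in time $n^{O(1)}\beta^{1+\eps}$ on entries with $\beta$ bits, and decrease $\delta$ by a factor $2^{O(n)}$. All numbers in job $(j,k)$ then have $s^{O(1)}2^j$ bits, and each matrix is selected row by row with polynomially many sign tests.
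\end{remark}

\section{Filtering in Dimension Two}\label{sec:two}

Fix an instance of dimension at most two. A finite automaton computes the sets $S_t=S_{z_0\dots z_t}$. In Lemma~\ref{lem:back}, only the entries of $M_t$ in $S_{t-1}\times S_t$ matter. After padding with zeros, we may therefore assume that all matrices are $2\times2$.

Let $C_t$ be the convex cone generated by $B_{z_0\dots z_t}$. It lies in the nonnegative quadrant, so it is generated by two vectors $\mu,\nu$, which may be equal or zero. The risk is the larger of the risks of $\mu$ and $\nu$. The cone $C_{t+1}$ is generated by the \emph{candidates} $\mu M$ and $\nu M$ for $M\in\Mat_{z_{t+1}}$. Two generators can be selected among them by zero tests and by the signs of $2\times2$ determinants.

\begin{proof}[Theorem~\ref{thm:main}, part 3(b)]
After clearing denominators, each update applies one of finitely many integer linear maps to $(\mu,\nu)\in\ZZ^4$. The choice of the map and the verdict depend only on the observation, the set $S_t$, and the signs of finitely many polynomials of degree at most two in $(\mu,\nu)$. The vector of all monomials of degree at most two is updated linearly, and these polynomials are linear in it. The filter is therefore a linear machine, and Theorem~\ref{thm:machine} applies.\qed
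\end{proof}

\begin{proof}[Theorem~\ref{thm:main}, part 3(c)]
Store $\mu$ and $\nu$ in floating point. At time $t$, compute each entry of each candidate within a factor $e^{\pm\eta_t}$, where $\eta_t=\eps/(10(t+1)^2)$. Then select two generators among the rounded candidates by exact comparisons. All sums have nonnegative terms, and nonzero entries have magnitude $2^{\pm O(t+1)}$. So $O(\log(T/\eps))$ bits suffice.

Call two cones \emph{$\eta$-close} if every vector in either has a counterpart in the other whose entries agree with it within a factor $e^{\pm\eta}$. Nonnegative matrices and nonnegative combinations preserve such factors. By induction, the computed cone is $\eta$-close to $C_T$, with $\eta=\sum_t\eta_t<\eps/6$. The two risks then agree within a factor $e^{\pm\eps/3}$, which leaves room for rounding the output.\qed
\end{proof}

For the parallel algorithm, we return to the backward recursion and show that it can behave in only linearly many ways.

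\begin{proof}[Theorem~\ref{thm:main}, part 3(a)]
The sets $S_t$, and with them the restricted maps $F_t\colon\RR^2\to\RR^2$, can be computed in NC. These maps are monotone and positively homogeneous. Call $v\in\RR^2$ \emph{mixed} if one coordinate is positive and the other is negative. If $v$ is not mixed, then neither is $F_t(v)$, and the sign pattern of $v$ determines that of $F_t(v)$.

The \emph{type} of a non-mixed vector is its sign pattern. The type of a mixed vector $v$ lists the signs of $bv$, where $b$ ranges over the unit vectors and all differences of matrix rows. It determines a matrix $M$ with $F_t(v)=Mv$. For a segment of $L$ consecutive maps, the \emph{itinerary} of $v$ is the sequence of the types of $v$ and its $L$ successive images.

We claim that a segment has $O(L)$ itineraries. Non-mixed vectors contribute $O(1)$. A mixed vector is a positive multiple of $(1,-s)$ or $(-s,1)$ with $s>0$. In either family, each of the successive images is coordinatewise nonincreasing in $s$. As $s$ grows, its sign pattern thus changes at most four times. While it is mixed with a fixed pattern, the ratio of its coordinates is monotone. Each image therefore changes its type $O(1)$ times, which proves the claim.

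We can test in NC whether a given sequence of types is an itinerary. Up to the first non-mixed type, the sequence prescribes the matrices, and we compute their partial products. This yields $O(L)$ homogeneous linear equations and strict inequalities in the two coordinates of $v$. We solve them by setting one coordinate to $-1$, $0$ or $1$ and intersecting intervals. From the first non-mixed type on, it suffices to check consecutive pairs of types.

Every itinerary of a segment is obtained by joining itineraries of its two halves. So $O(\log T)$ rounds, each testing polynomially many candidates in parallel, produce all itineraries of the whole trace. We select the one whose conditions are satisfied by $r-\lambda\one$. It gives the final vector of the recursion if that vector is mixed, and its sign pattern otherwise. Since $\iota_{z_0}\ge0$, either determines the verdict.\qed
\end{proof}

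\section{Related Work}\label{sec:related}

The closest work is~\cite{JTS}. Its algorithm uses the restart construction of Baier et al.~\cite{BKKM}, and its P-hardness result rests on Papadimitriou and Tsitsiklis~\cite{PT}, where the MDP encodes the circuit. Its exponential memory bound concerns monitors that store vertices, and grows with the number of states. Our memory bound concerns all monitors and grows with the trace. The reduction of a threshold query to the sign of one backward pass appears in~\cite{CJMMQ} for MDPs, and earlier in de Cooman et al.~\cite{CHAZ} for imprecise Markov trees. Balaji et al.~\cite{BKNPS} prove that value iteration with a binary horizon is EXPTIME-complete. They also simulate non-monotone arithmetic by monotone operations, using an offset, but their MDP is part of the input.

Several of our tools are borrowed. Storing a stack in the digits of a number follows Siegelmann and Sontag~\cite{SS}, and evaluating a circuit by conditional subtractions from one long number follows Karloff and Ruzzo~\cite{KR}. Lifting points to a conic so that a maximum selects the nearest one is standard in computational geometry~\cite{ES}. Theorem~\ref{thm:machine} combines~\cite{FT,ER} with the recursion behind fast GCD algorithms~\cite{Sch} and a block schedule in the spirit of online multiplication~\cite{FS}. Bell and Schleimer~\cite{BS} adapt the GCD recursion to the word problem in mapping class groups.

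\section{Conclusion}

For a fixed MDP, the worst-case cost of monitoring jumps between dimensions two and three. In dimension two, filtering is cheap. From dimension three on, storing the trace is asymptotically optimal, and under SETH so is re-evaluating it after each observation, up to a factor $T^{o(1)}$. Our time bounds for RAMs are conditional, and our algorithms have not been implemented. We leave open whether the approximate bound of Theorem~\ref{thm:approx} holds for one instance and all $\delta$ at once, and whether the exact value $R(\tau)$ can be computed in quasi-linear time.

\end{document}
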